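\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}
\title{Bound entanglement and \\ correlation Bell inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We exhibit a bipartite state with positive partial transpose which violates a correlation Bell inequality, that is, which beats every classical strategy in an XOR game. Thus the Peres conjecture fails even when every measurement has two outcomes. We also show that an exact classical simulation of two-outcome measurements on bound entangled states can require communication exponential in the number of qubits, at any fixed level of separable noise and detector loss.
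\end{abstract}

\section{Introduction}\label{Sec1}

In \cite{Per}, A. Peres conjectured that a state with positive partial transpose (PPT) satisfies every Bell inequality. No pure entanglement can be distilled from such a state \cite{HHH2}, and an entangled state with this property is called {\it bound entangled}. The most studied Bell inequalities are those for correlations of $\pm1$-valued observables. For a finite real matrix $M=(M_{x,y})$ put
\[ \omega(M)=\max\Big\{\sum_{x,y}M_{x,y}s_xt_y\ :\ s_x,t_y\in\{\pm1\}\Big\}. \]
A bipartite state $\rho$ {\it violates a correlation Bell inequality} if there are a matrix $M$ and self-adjoint unitaries $a_x$, $b_y$ on the two factors such that
\begin{equation}\label{Violation}
\sum_{x,y}M_{x,y}\tr\big(\rho\,(a_x\otimes b_y)\big)>\omega(M).
\end{equation}
Equivalently, $\rho$ gives an advantage in the XOR game in which the questions $(x,y)$ are asked with probability proportional to $|M_{x,y}|$, and the product of the two answers should be the sign of $M_{x,y}$.

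With two observables for each party, the conjecture is true. This was proved by R. Werner and M. Wolf \cite{WW1, WW2}, and extended to all undistillable states by Ll. Masanes \cite{Mas}. The general conjecture was disproved by T. V\'ertesi and N. Brunner, first for three parties \cite{VB1} and then for two \cite{VB2}. Further bipartite counterexamples appeared in \cite{YO} and \cite{PV}, and PPT states have recently been used for device-independent key distribution \cite{DI}. Each of the inequalities in \cite{VB2, YO, PV} involves a measurement with at least three outcomes. Splitting that measurement into yes/no tests need not preserve the violation, because a classical model may then answer ``yes'' to several of the tests. To our knowledge it has remained open whether a bipartite PPT state can violate any Bell inequality in which all measurements have two outcomes.

Our first result answers this question. We write $r(\rho)$ for the realignment norm of $\rho$, which is recalled in Definition \ref{DefRealignment}.

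\begin{theorem}\label{FirstMainTheorem}
There is an explicit PPT state on $\C^D\otimes\C^D$, with $D=4^{23}$, which violates a correlation Bell inequality.

\noindent More generally, a state $\rho$ on $\C^m\otimes\C^n$ violates a correlation Bell inequality whenever
\[ r(\rho)\geq \frac52\Big(\log(mn)+\frac32\Big)^2 . \]
\end{theorem}

The same argument shows that sufficiently many copies of any distillable state violate a correlation Bell inequality (Corollary \ref{CorDistillable}). Such states were recently shown to be nonlocal on many copies \cite{Dist}, following work of C. Palazuelos \cite{Pal} and of D. Cavalcanti, A. Ac\'in, N. Brunner and T. V\'ertesi \cite{CABV}.

Our second result measures how far these statistics are from being classical. For maximally entangled states, G. Brassard, R. Cleve and A. Tapp showed that exact simulation needs exponentially many bits \cite{BCT}, and S. Massar showed that nonlocality survives very inefficient detectors \cite{Massar}. Both phenomena occur for bound entangled states and two outcomes. Simulation is defined in Definition \ref{DefSimulation}.

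\begin{theorem}\label{SecondMainTheorem}
There is a PPT state $\sigma$ on $\C^4\otimes\C^4$ with the following property. Let $N\in\N$, let $v,\eta\in(0,1]$, and let $\nu$ be any separable state on $\C^{4^N}\otimes\C^{4^N}$. If a classical protocol with $c$ bits of communication simulates the two-outcome measurements on $v\sigma^{\otimes N}+(1-v)\nu$ at detector efficiency $\eta$, then
\[ c\geq 0.9\sqrt{v}\,(3/2)^{N/2}-4N-2\log_2(1/\eta)-4 . \]
\end{theorem}

Several ingredients of the proofs are known. Lemma \ref{LevelTwo} is a form of the level-two inequality for Boolean functions, which goes back to \cite{KKL} (see \cite[Section 9.5]{OD}). Proposition \ref{PropRectangle} is a corruption bound in the sense of communication complexity, and such bounds were turned into Bell inequalities in \cite{LLNRS}. The comparison of an exponential quantum gain with a polylogarithmic classical one is the idea of \cite{Pal, CABV}, which rest on the Khot--Vishnoi game of \cite{BRSW}. Those papers measure the quantum gain by the overlap with a maximally entangled state, and this overlap is no larger for PPT states than for separable ones. Here we estimate the classical side in the Hilbert--Schmidt norm, so that the overlap can be replaced by the realignment norm, and we use only tests whose answer is rarely ``yes''.

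We use the following notation. All Hilbert spaces are finite dimensional, and $\log$ is the natural logarithm. We write $\|\cdot\|_1$ for the trace norm, $\|\cdot\|_2$ for the Hilbert--Schmidt norm, and $\rho^\Gamma$ for the transpose of $\rho$ in the second factor. Tensor products of bipartite states are regarded as bipartite in the usual way. The vector $\Phi_d$ is $d^{-1/2}\sum_{j=1}^d e_j\otimes e_j$.

We let $\cH_m$ be the real Hilbert space of Hermitian $m\times m$ matrices, with $\langle A,B\rangle=\tr(AB)$, and $\cH_m^0$ the subspace of matrices with zero diagonal. The symbol $\E$ applied to a function on a finite set means its average, and $1_S$ is the indicator function of $S$. A {\it rectangle} in $X\times Y$ is a set $S\times T$ with $S\subset X$ and $T\subset Y$.

\section{The realignment norm of PPT states}\label{Sec2}

\begin{definition}[\cite{CW}, \cite{Rud}]\label{DefRealignment}
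For a Hermitian operator $\rho$ on $\C^m\otimes\C^n$, define $T_\rho:\cH_m\to\cH_n$ by
\[ \langle T_\rho A,B\rangle=\tr\big(\rho\,(A\otimes B)\big),\quad A\in\cH_m,\ B\in\cH_n . \]
The {\it realignment norm} of $\rho$ is $r(\rho)=\|T_\rho\|_1$.
\end{definition}

The first three statements below are standard. The fourth allows us to ignore diagonal matrices.

\begin{lemma}\label{LemRealignment}
Let $\rho$ be a state on $\C^m\otimes\C^n$.
\begin{enumerate}
\item[\rm (i)] The function $r$ is a norm, and $r(\rho\otimes\rho')=r(\rho)r(\rho')$ for every bipartite state $\rho'$.
\item[\rm (ii)] If $\rho$ is separable, then $r(\rho)\leq1$.
\item[\rm (iii)] If $m=n=d$, then $r(\rho)\geq d\,\langle\Phi_d,\rho\,\Phi_d\rangle$.
\item[\rm (iv)] There are orthonormal systems $A_1,\dots,A_L$ in $\cH_m^0$ and $B_1,\dots,B_L$ in $\cH_n^0$ such that
\[ \sum_{k=1}^L\tr\big(\rho\,(A_k\otimes B_k)\big)\geq r(\rho)-2 . \]
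\end{enumerate}
\end{lemma}
\begin{proof}
(i) The map $\rho\mapsto T_\rho$ is linear and injective. Under the identification $\cH_{mm'}=\cH_m\otimes\cH_{m'}$ we have $T_{\rho\otimes\rho'}=T_\rho\otimes T_{\rho'}$.

\noindent (ii) For states $\alpha$ and $\beta$ we have $r(\alpha\otimes\beta)=\|\alpha\|_2\|\beta\|_2\leq1$. Now use convexity.

\noindent (iii) If $(G_k)$ is an orthonormal basis of $\cH_d$, then so is $(G_k^T)$, and $\sum_kG_k\otimes G_k^T=d\,\Phi_d\Phi_d^*$. Hence $d\,\langle\Phi_d,\rho\,\Phi_d\rangle=\sum_k\langle T_\rho G_k,G_k^T\rangle\leq\|T_\rho\|_1$.

\noindent (iv) Write $T=T_\rho$, and let $\Delta_m$ be the orthogonal projection of $\cH_m$ onto the diagonal matrices. The matrices $T(e_je_j^*)$ are positive and their traces add up to $1$. Therefore
\[ \|T\Delta_m\|_1\leq\sum_{j=1}^m\|T(e_je_j^*)\|_2\leq1 . \]
Exchanging the two factors gives $\|\Delta_nT\|_1\leq1$. The operator $T_0=(1-\Delta_n)T(1-\Delta_m)$ satisfies
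\[ T-T_0=\Delta_nT+(1-\Delta_n)T\Delta_m, \]
so $\|T_0\|_1\geq r(\rho)-2$. The singular vectors of $T_0$ for its nonzero singular values are the required systems.
\end{proof}

PPT states with $r>1$ have been known since \cite{CW}. We use a mixture of six products of Bell states, of the kind introduced by F. Benatti, R. Floreanini and M. Piani \cite{BFP}. A PPT state of this kind with $r=3/2$ was used in \cite{CT} for a prepare-and-measure task. The properties that we need can be checked directly.

\begin{example}\label{ExamplePPT}
Let $\mathsf X$ and $\mathsf Z$ be the Pauli matrices. For $g=(a_1,b_1,a_2,b_2)\in\F_2^4$, with entries represented by $0$ and $1$, set
\[ W_g=\big(i^{a_1b_1}\mathsf X^{a_1}\mathsf Z^{b_1}\big)\otimes\big(i^{a_2b_2}\mathsf X^{a_2}\mathsf Z^{b_2}\big)\in\cH_4,\qquad V_g=W_g\otimes W_g^T . \]
Then $W_g^T=(-1)^{q_0(g)}W_g$, where $q_0(g)=a_1b_1+a_2b_2$. The product $W_gW_h$ is a phase times $W_{g+h}$, and $W_g^T$ is the complex conjugate of $W_g$. Thus $V_gV_h=V_{g+h}$. In particular the $V_g$ are simultaneously diagonalizable, with joint eigenvalues of the form $g\mapsto(-1)^{e\cdot g}$, $e\in\F_2^4$.

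For a quadratic form $q$ on $\F_2^4$ we define
\[ \sigma_q=\frac1{16}\Big(1-\frac13\sum_{g\neq0}(-1)^{q(g)}V_g\Big)=\frac1{48}\Big(4-\sum_{g}(-1)^{q(g)}V_g\Big). \]
This operator has trace one, and $\sigma_q^\Gamma=\sigma_{q+q_0}$. Suppose that $q=y_1y_2+y_3y_4$ in some linear coordinates $y_1,\dots,y_4$. Then $\sum_g(-1)^{q(g)+e\cdot g}=\pm4$ for all $e$, so the eigenvalues of $\sigma_q$ lie in $\{0,1/6\}$.

Now take $q=a_1(a_2+b_1)+b_1b_2$. Then $q+q_0=a_2(a_1+b_2)+b_1b_2$, and both forms have the above shape. Hence $\sigma=\sigma_q$ is a PPT state on $\C^4\otimes\C^4$. In the orthonormal bases $(W_g/2)$ and $(W_g^T/2)$, the operator $T_\sigma$ is diagonal, with one entry $1/4$ and fifteen entries $\pm1/12$. So $r(\sigma)=3/2$. Consequently, for every $N\in\N$,
\[ \sigma^{\otimes N}\ \text{is PPT}\quad\text{and}\quad r(\sigma^{\otimes N})=(3/2)^N . \]
\end{example}

\section{Quadratic forms on rectangles}\label{Sec3}

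\begin{definition}\label{DefTests}
For $m\in\N$, let $X_m\subset\C^m$ be the set of the $4^m$ vectors all of whose coordinates belong to $\{(\pm1\pm i)/\sqrt2\}$. For $x\in X_m$ and $A\in\cH_m^0$ we set
\[ P_x=\frac1m\,xx^*,\qquad \ell_A(x)=x^*Ax=m\tr(P_xA). \]
\end{definition}

Each $P_x$ is a projection of rank one. The pairs $\{P_x,1-P_x\}$ will be our measurements.

\begin{lemma}\label{Moments}
For $A,A'\in\cH_m^0$ we have $\E\,\ell_A=0$ and $\E\,\ell_A\ell_{A'}=\tr(AA')$. Moreover,
\[ \E\,P_x=\frac1m\,1,\qquad \E\,\ell_A(x)P_x=\frac1m\,A . \]
\end{lemma}
\begin{proof}
The coordinates of $x$ are independent, with $|x_j|=1$ and $\E\,x_j=\E\,x_j^2=0$. This gives $\E\,\ell_A=0$ and the formula for $\E\,P_x$. For $j\neq k$ and $j'\neq k'$, the average of $\overline{x_j}\,x_k\,\overline{x_{j'}}\,x_{k'}$ is $1$ if $(j',k')=(k,j)$, and $0$ otherwise. Hence $\E\,\ell_A\ell_{A'}=\tr(AA')$.

The diagonal of $P_x$ does not depend on $x$, so $\E\,\ell_A(x)P_x$ belongs to $\cH_m^0$. Its inner product with $A'\in\cH_m^0$ is $m^{-1}\E\,\ell_A\ell_{A'}=m^{-1}\tr(AA')$, which proves the last formula.
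\end{proof}

The point of the next lemma is that its bound does not depend on $m$ or on $L$.

\begin{lemma}\label{LevelTwo}
Let $A_1,\dots,A_L$ be orthonormal in $\cH_m^0$, and let $S\subset X_m$ satisfy $\E\,1_S=e^{-s}$. Then
\[ \Big(\sum_{k=1}^L\big(\E\,1_S\,\ell_{A_k}\big)^2\Big)^{1/2}\leq\pi e^{-s}\Big(s+\frac14\Big). \]
\end{lemma}
\begin{proof}
The left hand side is the maximum of $\E\,1_S\ell_A$ over the unit vectors $A$ in the span of the $A_k$. Fix such an $A$, and let $\lambda_1,\dots,\lambda_m$ be its eigenvalues. Then $\sum_j\lambda_j=0$ and $\sum_j\lambda_j^2=1$.

Let $z\in\C^m$ have independent standard complex Gaussian coordinates, normalized by $\E|z_j|^2=1$, and put
\[ x_j=\frac{\sgn\Real z_j+i\sgn\Imag z_j}{\sqrt2}. \]
Then $x$ is uniformly distributed on $X_m$. Given $x$, the $z_j$ are independent and have means $\sqrt{2/\pi}\,x_j$. Since $A$ has zero diagonal, it follows that
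\[ \E\,(z^*Az\mid x)=\frac2\pi\,\ell_A(x). \]
We apply Jensen's inequality, the unitary invariance of $z$, and the estimate $-\log(1-t)\leq t+t^2$ for $|t|\leq1/2$. These give
\[ \E\,e^{\ell_A/\pi}\leq\E\,e^{z^*Az/2}=\prod_{j=1}^m\Big(1-\frac{\lambda_j}2\Big)^{-1}\leq\exp\sum_{j=1}^m\Big(\frac{\lambda_j}2+\frac{\lambda_j^2}4\Big)=e^{1/4}. \]
Jensen's inequality for the uniform measure on $S$ now yields
\[ \exp\Big(\frac{e^s}{\pi}\,\E\,1_S\ell_A\Big)\leq e^s\,\E\,1_S\,e^{\ell_A/\pi}\leq e^{s+1/4}. \]
Taking logarithms completes the proof.
\end{proof}

Both main theorems follow from the next proposition. In the applications, $R$ is the number of transcripts of a protocol, and $w$ is the probability of passing a pair of local filters.

\begin{proposition}\label{PropRectangle}
Let $\tau$ be a state on $\C^m\otimes\C^n$, let $R\geq1$ and $w\in(0,1]$, and put $u=\log(Rmn/w)$. Suppose that
\begin{equation}\label{Hypothesis}
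r(\tau)\geq\frac52\Big(u+\frac32\Big)^2 .
\end{equation}
Set $K=\frac52(u+\frac12)^2$ and $\beta=\frac52(u+1)e^{-u}$. Then there is a real function $h$ on $X_m\times X_n$ with the following properties.
\begin{enumerate}
\item[\rm (i)] For every rectangle $S\times T\subset X_m\times X_n$,
\[ -K-1\leq\E\,h\,1_{S\times T}\leq\beta . \]
\item[\rm (ii)] The function $p(x,y)=w\tr\big(\tau\,(P_x\otimes P_y)\big)$ satisfies
\[ \E\,hp\geq R\beta+\frac{w}{2mn}. \]
\end{enumerate}
\end{proposition}
\begin{proof}
Take $A_k$ and $B_k$ for $\tau$ as in Lemma \ref{LemRealignment} (iv), and define
\[ \kappa(x,y)=\sum_{k=1}^L\ell_{A_k}(x)\,\ell_{B_k}(y),\qquad h=\kappa-K . \]

\noindent (i) We may assume that $S$ and $T$ are not empty. We have
\[ \E\,\kappa\,1_{S\times T}=\sum_{k=1}^L\big(\E\,1_S\ell_{A_k}\big)\big(\E\,1_T\ell_{B_k}\big). \]
By Lemma \ref{Moments}, the functions $\ell_{A_k}$ are orthonormal, and so are the $\ell_{B_k}$. The Cauchy--Schwarz and Bessel inequalities give $|\E\,\kappa\,1_{S\times T}|\leq1$, and the lower bound follows.

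For the upper bound, write $\E\,1_S=e^{-s_1}$, $\E\,1_T=e^{-s_2}$ and $s=s_1+s_2$. By Lemma \ref{LevelTwo} and $\pi^2<10$,
\[ \E\,\kappa\,1_{S\times T}\leq\pi^2e^{-s}\Big(s_1+\frac14\Big)\Big(s_2+\frac14\Big)\leq\frac52\,e^{-s}\Big(s+\frac12\Big)^2 . \]
Therefore
\[ \E\,h\,1_{S\times T}\leq\frac52\,e^{-s}(s-u)(s+u+1). \]
The right hand side is at most $0$ when $s\leq u$. If $t=s-u>0$, then it equals
\[ \frac52\,e^{-u}\big(t^2e^{-t}+(2u+1)\,te^{-t}\big)\leq\frac52\,e^{-u}\Big(\frac4{e^2}+\frac{2u+1}e\Big)\leq\beta . \]
The last step uses $u\geq0$, $2/e<1$ and $4/e^2+1/e<1$.

\noindent (ii) Lemma \ref{Moments} gives
\[ \E\,p=\frac w{mn},\qquad \E\,\kappa p=\frac w{mn}\sum_{k=1}^L\tr\big(\tau\,(A_k\otimes B_k)\big)\geq\frac w{mn}\big(r(\tau)-2\big). \]
By \eqref{Hypothesis} we have $r(\tau)-K\geq5(u+1)$. Hence
\[ \E\,hp\geq\frac w{mn}\big(5(u+1)-2\big)\geq\frac w{mn}\Big(\frac52(u+1)+\frac12\Big). \]
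Since $w/(mn)=Re^{-u}$, the last expression is $R\beta+w/(2mn)$.
\end{proof}

\section{Proof of Theorem \ref{FirstMainTheorem} and applications}\label{Sec4}

We prove a version of the theorem which allows local filters. They are absorbed into the observables, so the resulting Bell test involves no post-selection.

\begin{proposition}\label{PropFilter}
Let $\rho$ be a state on $H_A\otimes H_B$, and let $F:H_A\to\C^m$ and $G:H_B\to\C^n$ be contractions. Suppose that
\[ (F\otimes G)\,\rho\,(F\otimes G)^*=w\tau \]
for a state $\tau$ and a number $w>0$, and that
\[ r(\tau)\geq\frac52\Big(\log\frac{mn}w+\frac32\Big)^2 . \]
Then $\rho$ violates a correlation Bell inequality.
\end{proposition}
\begin{proof}
Note that $w\leq1$. Let $h$, $K$, $\beta$ and $p$ be given by Proposition \ref{PropRectangle} with $R=1$. We add one further question, denoted by $0$, to each of $X_m$ and $X_n$. Let $M$ be the matrix of the bilinear form
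\begin{equation}\label{Game}
\sum_{x,y}M_{x,y}s_xt_y=(K+1)s_0t_0+\mathop{\E}_{x\in X_m,\ y\in X_n}h(x,y)\,\frac{s_0-s_x}2\cdot\frac{t_0-t_y}2 .
\end{equation}

Suppose that all $s_x$ and $t_y$ are signs, and put
\[ S=\{x\in X_m:s_x\neq s_0\},\qquad T=\{y\in X_n:t_y\neq t_0\}. \]
Then \eqref{Game} equals $s_0t_0\,(K+1+\E\,h\,1_{S\times T})$. By Proposition \ref{PropRectangle} (i), the expression in parentheses lies in $[0,K+1+\beta]$. Thus
\[ \omega(M)\leq K+1+\beta . \]

Next set $a_0=1$, $b_0=1$, and
\[ a_x=1-2F^*P_xF,\qquad b_y=1-2G^*P_yG,\qquad x\in X_m,\ y\in X_n . \]
These are self-adjoint contractions, and $\tr\big(\rho\,(F^*P_xF\otimes G^*P_yG)\big)=p(x,y)$. By \eqref{Game} and Proposition \ref{PropRectangle} (ii),
\[ \sum_{x,y}M_{x,y}\tr\big(\rho\,(a_x\otimes b_y)\big)=K+1+\E\,hp\geq\omega(M)+\frac w{2mn}. \]
The left hand side is affine in each observable separately, and a self-adjoint contraction is a convex combination of self-adjoint unitaries. We may therefore replace the observables, one at a time, by self-adjoint unitaries without decreasing it. This proves \eqref{Violation}.
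\end{proof}

\begin{proof}[Proof of Theorem \ref{FirstMainTheorem}]
The general statement is Proposition \ref{PropFilter} with $F=1$, $G=1$ and $w=1$. In this case the observables $1-2P_x$ and $1-2P_y$ are already unitary.

Let $\sigma$ be the state of Example \ref{ExamplePPT}. Then $\sigma^{\otimes23}$ is a PPT state with $m=n=4^{23}$, and $\log(mn)=92\log2<63.8$. We have
\[ r(\sigma^{\otimes23})=(3/2)^{23}>11000>\frac52\,(65.3)^2, \]
so the general statement applies.
\end{proof}

\begin{remark}\label{RemarkTraceless}
The constant observables $a_0$ and $b_0$ can be avoided. Tensor the state with a shared random bit, that is, with the separable state $(1+\mathsf Z\otimes\mathsf Z)/4$, and tensor every observable with $\mathsf Z$. The correlations do not change, and the new state is still PPT. Hence in local dimension $2^{47}$ the violation is obtained with traceless observables, and with all individual answers unbiased.
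\end{remark}

\begin{remark}\label{RemarkSize}
Theorem \ref{FirstMainTheorem} is an existence result. The game has $4^D+1$ questions for each party, and the advantage that we prove is extremely small. We do not know the least dimension in which a PPT state violates a correlation Bell inequality, or whether a sizeable advantage is possible.
\end{remark}

In Proposition \ref{PropFilter} the cost of a filter enters only through its logarithm. So it is negligible for tensor powers.

\begin{corollary}\label{CorDistillable}
Let $\rho$ be a bipartite state. Suppose that for some $k\in\N$ there are contractions $F$ and $G$ such that $(F\otimes G)\rho^{\otimes k}(F\otimes G)^*$ is a positive multiple of a state $\tau$ with $r(\tau)>1$. Then $\rho^{\otimes N}$ violates a correlation Bell inequality for all sufficiently large $N$.

\noindent In particular, this conclusion holds for every distillable state.
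\end{corollary}
\begin{proof}
Let $\tau$ act on $\C^m\otimes\C^n$, and let $w$ be the multiple. For $j\in\N$, the contractions $F^{\otimes j}$ and $G^{\otimes j}$ take $\rho^{\otimes kj}$ to $w^j\tau^{\otimes j}$. By Lemma \ref{LemRealignment} (i), the hypothesis of Proposition \ref{PropFilter} becomes
\[ r(\tau)^j\geq\frac52\Big(j\log\frac{mn}w+\frac32\Big)^2, \]
which holds for large $j$. Any further copies of $\rho$ can be ignored.

If $\rho$ is distillable, then some tensor power of $\rho$ can be locally projected onto an entangled state of two qubits \cite{HHH2}. Every entangled state of two qubits can be locally filtered to a state $\tau$ with $\langle\Phi_2,\tau\Phi_2\rangle>1/2$ \cite{HHH1}. Then $r(\tau)>1$ by Lemma \ref{LemRealignment} (iii).
\end{proof}

Theorem \ref{FirstMainTheorem} also applies to single copies of very noisy states.

\begin{corollary}\label{CorIsotropic}
The isotropic state $v\,\Phi_d\Phi_d^*+(1-v)d^{-2}1$ violates a correlation Bell inequality whenever
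\[ 1\geq v\geq\frac5{2d}\Big(2\log d+\frac32\Big)^2 . \]
\end{corollary}
\begin{proof}
By Lemma \ref{LemRealignment} (iii), its realignment norm is at least $vd$.
\end{proof}

A bound of the same order was obtained in \cite{Pal} from measurements with $d$ outcomes. In the other direction, the state has a local model for all projective measurements when $v\leq(\sum_{j=2}^d1/j)/(d-1)$ \cite{APBTA}. Thus the second part of Theorem \ref{FirstMainTheorem} is sharp up to one logarithmic factor. The constant threshold of \cite{AGT} concerns traceless observables on the isotropic state itself, and does not apply to \eqref{Game}.

\section{Simulation by classical communication}\label{Sec5}

We first fix the model used in Theorem \ref{SecondMainTheorem}.

\begin{definition}\label{DefSimulation}
In a {\it classical protocol with $c$ bits of communication}, two parties share arbitrary randomness, receive one input each, and exchange messages in both directions. For each value of the randomness there are at most $2^c$ possible transcripts. Each party then outputs $0$ or $1$.

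Let $\tau$ be a bipartite state and let $\eta\in(0,1]$. The protocol {\it simulates the two-outcome measurements on $\tau$ at detector efficiency $\eta$} if, whenever the inputs are projections $P$ and $Q$ on the two factors, its outputs have the joint distribution of the measurements $\{\eta P,1-\eta P\}$ and $\{\eta Q,1-\eta Q\}$ on $\tau$. Here the output $1$ corresponds to the first operator, so that a detector which fails to fire is recorded as $0$.
\end{definition}

\begin{theorem}\label{ThmCommunication}
Let $\tau$ be a state on $\C^m\otimes\C^n$. If a classical protocol with $c$ bits of communication simulates the two-outcome measurements on $\tau$ at detector efficiency $\eta$, then
\[ c\geq0.9\sqrt{r(\tau)}-\log_2(mn)-2\log_2(1/\eta)-3 . \]
\end{theorem}
\begin{proof}
Restrict the inputs to $P_x$, $x\in X_m$, and $P_y$, $y\in X_n$. Both parties output $1$ with probability
\[ p(x,y)=\eta^2\tr\big(\tau\,(P_x\otimes P_y)\big). \]
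Fix the randomness. The inputs which lead to a given transcript form a rectangle. Given that transcript, the output of each party depends only on that party's input. So the set of inputs on which both output $1$ is a disjoint union of at most $2^c$ rectangles, and $p$ is an average of indicator functions of such unions.

Put $R=2^c$, $w=\eta^2$ and $u=\log(Rmn/w)$, and suppose that \eqref{Hypothesis} holds. Since $\beta>0$, Proposition \ref{PropRectangle} (i) gives $\E\,hp\leq R\beta$. This contradicts part (ii) of the same proposition. Hence \eqref{Hypothesis} fails, that is,
\[ \big(c+\log_2(mn)+2\log_2(1/\eta)\big)\log2+\frac32>\sqrt{\frac25\,r(\tau)} . \]
The result follows because $\sqrt{2/5}/\log2>0.9$ and $3/(2\log2)<3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SecondMainTheorem}]
Let $\sigma$ be the state of Example \ref{ExamplePPT}, and put $\tau=v\sigma^{\otimes N}+(1-v)\nu$. By Lemma \ref{LemRealignment} (i) and (ii),
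\[ r(\tau)\geq v\,r(\sigma^{\otimes N})-(1-v)\,r(\nu)\geq v(3/2)^N-1 . \]
Therefore $\sqrt{r(\tau)}\geq\sqrt v\,(3/2)^{N/2}-1$. Now apply Theorem \ref{ThmCommunication} with $\log_2(mn)=4N$.
\end{proof}

The states $\tau$ in this proof are themselves PPT. Taking $c=0$, we see that for every $\eta>0$ there is a PPT state whose two-outcome statistics have no local model at detector efficiency $\eta$.

\begin{remark}
Theorem \ref{SecondMainTheorem} concerns the exact joint distribution of the two outcomes, and communication in the worst case. For any state, two bits suffice to reproduce the expectation of the product of two $\pm1$-valued outcomes \cite{RT}. A constant number of bits suffices if a constant additive error is allowed \cite{SZ}.
\end{remark}

\end{document}
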